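\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\go}{\omega}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Norms of extension operators]
{The norms of extension operators between spaces of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

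\keywords{Extension operator; space of finite sets; set mapping; free set;
independence}
\subjclass[2020]{46B26, 46E15, 54C20. Secondary 03E05, 03E35}

\begin{abstract}
Let $\sigma_n(X)$ be the compact space of all subsets of $X$ with at most $n$
elements. Avil\'es and Marciszewski computed the least norm of an extension
operator from $C(\sigma_m(X))$ to $C(\sigma_n(X))$ for $|X|=\aleph_1$ and for
$|X|\geq\aleph_{n-1}$. We treat the cardinals in between. If $|X|=\aleph_k$ and
$j=\min\set{k,m}$, then the least norm grows like $n^j$, and it is at most
$\sum_{i\leq j}2^i\binom{n-m+i-1}{i}$. This bound is the exact value under GCH,
and also in ZFC if $j\leq3$, or $n-m\leq2$, or $m\geq k(n-m)$. If $4\leq k<\go$,
$m\geq4$, and $n$ is large enough, then the value is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

For a closed subspace $L$ of a compact Hausdorff space $K$, an \emph{extension
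operator} is a bounded linear map $T\colon C(L)\to C(K)$ such that $Tf$ extends
$f$, for every $f\in C(L)$. (All functions are real-valued.) The infimum of the
norms of these operators is denoted by $\eta(L,K)$. For a set $X$ and a natural
number $n$, let $\sigma_n(X)$ consist of the subsets of $X$ with at most $n$
elements. It is compact in the topology inherited from $\set{0,1}^X$. For
$1\leq m<n$ we write
\[
 \eta_X(m,n)=\eta\bigl(\sigma_m(X),\sigma_n(X)\bigr),
\]
and for integers $j\geq0$ and $d\geq1$ we put
\[
 N(j,d)=\sum_{i=0}^{j}2^i\binom{d+i-1}{i}.
\]
As a function of $d$, this is a polynomial with leading term $2^jd^j/j!$.

Our main result describes how $\eta_X(m,n)$ depends on the cardinality of $X$.

\begin{thm}
Let $|X|=\aleph_k$ with $k\geq1$, let $m,d\geq1$, and put $j=\min\set{k,m}$.
\begin{enumerate}
\item $(d/j)^j<\eta_X(m,m+d)\leq N(j,d)$.
\item The equality $\eta_X(m,m+d)=N(j,d)$ holds if $j\leq3$, if $d\leq2$, if $k$
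is finite and $m\geq kd$, and in all cases under \textup{GCH}.
\item If $4\leq k<\go$ and $m\geq4$, then that equality is independent of
\textup{ZFC} for all large enough $d$. In fact, there is $\eps>0$ such that,
consistently, $\eta_X(m,m+d)\leq(1-\eps)N(j,d)$ for all large enough $d$.
\end{enumerate}
\end{thm}

Thus the problem has a complete answer in ZFC on $\aleph_2$ and on $\aleph_3$.
On $\aleph_4$ and the next finite alephs, ZFC determines the order of growth but
not the value. For $k\geq m$ we also identify the exact combinatorial content of
the equality in~(2): it is equivalent to the existence of free sets of size
$m+d$ for set mappings of order $m$ (Theorem~\ref{T:Equiv}).

The constant $\eta(L,K)$ was introduced by Corson and Lindenstrauss~\cite{CL}.
It equals~$1$ whenever $L$ is metrizable, by the Borsuk--Dugundji theorem. The
spaces $\sigma_n(X)$ are among the simplest nonmetrizable Eberlein compacta.
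Marciszewski \cite[Proposition~3.1]{Ma} showed that $\eta_X(m,n)$ is always
finite. Avil\'es and Marciszewski~\cite{AM} found that it depends on~$|X|$, and
they obtained two exact values:
\begin{itemize}
\item[(a)] $\eta_X(m,n)=2(n-m)+1$, if $|X|=\aleph_1$;
\item[(b)] $\eta_X(m,n)=\sum_{i=0}^m\binom ni\binom{n-i-1}{m-i}$, if
$|X|\geq\aleph_{n-1}$.
\end{itemize}
From~(a) they deduced that there is no extension operator between two distinct
concentric balls of a nonseparable Hilbert space in the weak topology. The
numbers in (a) and (b) are $N(1,n-m)$ and $N(m,n-m)$. The cardinals
$\aleph_2,\dots,\aleph_{n-2}$ are not treated in~\cite{AM}, and to our knowledge
this gap has remained open. The case $n=m+1$, where $N(j,1)=2^{j+1}-1$, is close
to known estimates on the complementation of $c_0(\Gamma)$ for
$|\Gamma|<\aleph_\go$, see~\cite{ACGJM}.

The lower bounds of \cite{AM} come from the observation that an extension
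operator gives rise, by continuity, to a finite-valued set mapping. Kuratowski's
Free Set Theorem~\cite{Ku}, or a substitute for it on $\aleph_1$, is then
applied to that mapping. We use the same observation in
Section~\ref{S:Testing}. We also need a passage in the opposite direction, from
set mappings with few free sets to operators of small norm. In
Section~\ref{S:Nested} we do this for the nested well-orderings that Kuratowski
used to prove his theorem sharp (see also~\cite{AP}). In
Section~\ref{S:Pruning} we do it for the set mappings forced by Komj\'ath and
Shelah~\cite{KS}. No new forcing is required.

\section{Basic concepts}\label{S:Basic}

We write $[X]^r$, $[X]^{\leq r}$, and $[X]^{<\go}$ for the families of subsets
of $X$ with exactly $r$, at most $r$, and finitely many elements. A \emph{set
mapping of order $r$} on $X$ is a map $G\colon[X]^r\to[X]^{<\go}$. A set
$H\subseteq X$ is \emph{free} if $G(D)\cap H\subseteq D$ for each $D\in[H]^r$.
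The relation $(\kappa,r,\go)\to t$ means that every set mapping of order $r$ on
$\kappa$ has a free set with $t$ elements. It is preserved if $\kappa$ is
increased or $t$ is decreased.

If $(|X|,r,\go)\to t$ and $t>r$, then for every
$F\colon[X]^{\leq r}\to[X]^{<\go}$ there is $H\in[X]^t$ such that
\begin{equation}\label{Eq:LowerOrder}
 F(D)\cap H\subseteq D,\quad\text{for all }D\in[H]^{\leq r}.
\end{equation}
Indeed, take $H$ free for the map $D\mapsto\bigcup_{D'\subseteq D}F(D')$. If
$D\in[H]^{\leq r}$ and $a\in H\setminus D$, then $D$ extends to an $r$-element
subset of $H\setminus\set a$, so $a\notin F(D)$.

We use the following published results.

\begin{theorem}\label{T:Known}
Let $r$ be a positive integer.
\begin{enumerate}
\item \textup{(Gillibert, see \cite{GW}.)} $(\aleph_r,r,\go)\to r+2$.
\item \textup{(L\'az\'ar, Hajnal--M\'at\'e, Hajnal, see
\cite[Corollary~44.2 and Theorem~46.2]{EHMR}.)} If $r\leq3$, then
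$(\aleph_r,r,\go)\to t$ for all $t<\go$.
\item \textup{(Erd\H os--Hajnal, see \cite[Theorem~45.5]{EHMR}.)} Under
\textup{GCH}, $(\aleph_r,r,\go)\to t$ for all $t<\go$.
\item \textup{(Komj\'ath--Shelah \cite{KS}; see also \cite{MS}.)} There is an
integer $t_r$ such that every model of \textup{GCH} has a cardinal-preserving
generic extension in which $(\aleph_r,4,\go)\not\to t_r$.
\end{enumerate}
\end{theorem}

For a finite set $B\subseteq X$, let $e_B(A)$ be $1$ if $B\subseteq A$ and $0$
otherwise. By the Stone--Weierstrass theorem, the functions $e_B$ with
$|B|\leq m$ span a dense subspace of $C(\sigma_m(X))$.

We encode measures as polynomials. Take commuting variables $x_a$, for $a\in X$,
and put $u_a=x_a-1$. For finite $B$, let $x^B=\prod_{a\in B}x_a$ and
$u^B=\prod_{a\in B}u_a$. A multilinear polynomial $p=\sum_Cp(C)x^C$ has the norm
$\norm p=\sum_C|p(C)|$. In particular, $\norm{u^Bx^C}=2^{|B|}$ if $B$ and $C$
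are disjoint. We denote by $p[B]$ the coefficient of $u^B$ when $p$ is expanded
in the $u_a$. As $x^C=\sum_{B\subseteq C}u^B$, we have
\[
 p[B]=\sum_Cp(C)e_B(C).
\]
A function of a finite set $A\subseteq X$ is \emph{finitely determined} if it
depends only on $A\cap E$, for some fixed finite set $E$.

\begin{lemma}\label{L:Criterion}
Let $p_A$, for $A\in\sigma_n(X)$, be multilinear polynomials of degree at
most~$m$ and norm at most $\lambda$. Suppose that $p_A=x^A$ whenever
$|A|\leq m$, and that $A\mapsto p_A[B]$ is finitely determined for each
$B\in[X]^{\leq m}$. Then $\eta_X(m,n)\leq\lambda$.
\end{lemma}

\begin{proof}
The formula $Tf(A)=\sum_Cp_A(C)f(C)$ defines an operator of norm at
most~$\lambda$ from $C(\sigma_m(X))$ to the bounded functions on $\sigma_n(X)$,
and $Tf$ extends $f$. Each function $Te_B\colon A\mapsto p_A[B]$ is continuous.
By density, every $Tf$ is continuous.
\end{proof}

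We record two finite facts.

\begin{lemma}\label{L:Identity}
For $j\geq0$ and $d\geq1$,
\begin{align}
 \sum_{i=0}^j(-2)^i\binom{j+d}i&=(-1)^jN(j,d),\label{Eq:Id1}\\
 1-2^{j+1}\sum_{q=0}^{d-1}(-1)^q\binom{q+j}j&=(-1)^dN(j,d).\label{Eq:Id2}
\end{align}
\end{lemma}

\begin{proof}
Toss a coin that shows tails with probability $z$. The probability that the
$d$-th tail comes before the $(j+1)$-st head is given by each of the expressions
\begin{gather*}
 z^d\sum_{i=0}^j\binom{d+i-1}i(1-z)^i,\qquad
 \sum_{i=0}^j\binom{j+d}i(1-z)^iz^{j+d-i},\\
 1-(1-z)^{j+1}\sum_{q=0}^{d-1}\binom{q+j}jz^q.
\end{gather*}
Hence these three polynomials are equal. Evaluate them at $z=-1$.
\end{proof}

A \emph{transversal} of disjoint sets $Y_1,\dots,Y_r$ is a set consisting of one
element from each $Y_i$.

\begin{lemma}\label{L:Sparse}
Let $r,\ell,c,M$ be positive integers with $M>c\,\ell^{r+1}$.
\begin{enumerate}
\item If $|Y|=M$ and $G\colon[Y]^r\to[Y]^{\leq c}$, then $G$ has a free set with
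$\ell$ elements.
\item Let $Y_1,\dots,Y_r$ be disjoint $M$-element sets, and let $G$ assign to
each of their transversals a set with at most $c$ elements. Then there are
$H_i\in[Y_i]^\ell$ such that $G(D)\cap(H_1\cup\dots\cup H_r)\subseteq D$ for
every transversal $D$ of $H_1,\dots,H_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an $\ell$-element subset of $Y$, or of each $Y_i$ independently,
uniformly at random. There are at most $cM^r$ pairs $(D,a)$ with
$a\in G(D)\setminus D$. For each of them, all the elements of $D\cup\set a$ are
chosen with probability at most $(\ell/M)^{r+1}$. So the expected number of
such chosen pairs is less than $1$.
\end{proof}

\section{Operators from nested well-orderings}\label{S:Nested}

In this section we fix a set $X$ of cardinality $\aleph_k$ and an integer
$m\geq1$, and we put $j=\min\set{k,m}$. The case $k=0$ is allowed.

We define a set $\cS$ of sequences from $X$ of length at most $j$, together with
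well-ordered sets $(X_s,<_s)$ for $s\in\cS$. The empty sequence is in $\cS$, and
$X_\es=X$. Given $X_s$, let $<_s$ be a well-ordering of it whose order type is
the cardinal $|X_s|$. If $|s|<j$, then for every $a\in X_s$ we put $s\cat a$
into $\cS$ and set
\[
 X_{s\cat a}=\setm{b\in X_s}{b<_sa}.
\]
If $k$ is finite, then $|X_s|\leq\aleph_{k-|s|}$ by induction. The entries of
$s$ are distinct and lie outside $X_s$. Every subset of $X$ with at most $j$
elements is the range of exactly one $s\in\cS$: the first entry must be its
$<_\es$-largest element, and so on. We write $u^s$ for $u^{\ran s}$.

For $s\in\cS$ and finite $A\subseteq X$, put $A_s=A\cap X_s$. Let $I_s(A)$
consist of the first $m-|s|$ elements of $A_s$ in the order $<_s$, or of all of
$A_s$ if there are fewer. Define polynomials by downward recursion on $|s|$:
\begin{equation}\label{Eq:Rec}
 p_{s,A}=\begin{cases}
 x^{I_s(A)},&\text{if }|s|=j,\\[2pt]
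 1+\sum_{a\in A_s}u_a\,p_{s\cat a,A},&\text{if }|s|<j.
 \end{cases}
\end{equation}
Then $p_{s,A}$ is multilinear, has degree at most $m-|s|$, and involves only the
variables indexed by $A_s$. We put $p_A=p_{\es,A}$.

\begin{lemma}\label{L:FinDet}
Let $s\in\cS$ and let $B\subseteq X$ be finite.
\begin{enumerate}
\item If $|s|=j$, then the truth value of $B\subseteq I_s(A)$ is a finitely
determined function of $A$.
\item The function $A\mapsto p_{s,A}[B]$ is finitely determined.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are trivial if $B=\es$ or $B\not\subseteq X_s$. Otherwise, let
$b$ be the $<_s$-largest element of $B$.

(1) If $j=m$, then $I_s(A)$ is empty. If $j<m$, then $j=k$, so $<_s$ has order
type at most $\go$. Whether $B\subseteq I_s(A)$ depends only on the intersection
of $A$ with the finite set $\setm{a\in X_s}{a\leq_sb}$.

(2) For $|s|=j$ this is (1). For $|s|<j$, only the summand with $a=b$ in
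\eqref{Eq:Rec} can contribute to the coefficient of $u^B$. Hence $p_{s,A}[B]$
equals $p_{s\cat b,A}[B\setminus\set b]$ if $b\in A$, and $0$ otherwise. We
conclude by downward induction.
\end{proof}

The recursion \eqref{Eq:Rec} hides many cancellations, which the next lemma
carries out. Call $s=(a_1,\dots,a_i)\in\cS$ \emph{admissible for $A$} if
\[
 a_t\in A_{s\res(t-1)}\setminus I_{s\res(t-1)}(A),\quad\text{for }1\leq t\leq i.
\]

\begin{lemma}\label{L:Expansion}
For every finite $A\subseteq X$,
\begin{equation}\label{Eq:Expansion}
 p_A=\sum_{s\text{ admissible for }A}u^sx^{I_s(A)}.
\end{equation}
If $|A|\leq m$, then $p_A=x^A$. If $|A|=m+d$ with $d\geq1$, then for each
$i\leq j$ there are exactly $\binom{d+i-1}i$ admissible sequences of length $i$.
\end{lemma}

\begin{proof}
We show by downward induction on $|s|$ that $p_{s,A}=x^{A_s}$ whenever
$|A_s|\leq m-|s|$, and that
\begin{equation}\label{Eq:Tele}
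 p_{s,A}=x^{I_s(A)}+\sum_{a\in A_s\setminus I_s(A)}u_a\,p_{s\cat a,A},
 \quad\text{whenever }|s|<j.
\end{equation}
The first assertion is clear for $|s|=j$, and it follows from \eqref{Eq:Tele}
for $|s|<j$. To prove \eqref{Eq:Tele}, let $a\in I_s(A)$. Then $A_{s\cat a}$
has at most $m-|s|-1$ elements, so
\[
 u_a\,p_{s\cat a,A}=x^{A_{s\cat a}\cup\set a}-x^{A_{s\cat a}}
\]
by the induction hypothesis. The sum of these terms over $a\in I_s(A)$
telescopes to $x^{I_s(A)}-1$. This proves \eqref{Eq:Tele}, and iterating
\eqref{Eq:Tele} gives \eqref{Eq:Expansion}.

Now let $|A|=m+d$. For an admissible $s=(a_1,\dots,a_i)$, put
$d_t=|A_{s\res t}|-(m-t)$, so that $d_0=d$. Given $a_1,\dots,a_{t-1}$, the entry
$a_t$ is determined by the number $d_t+m-t$ of its predecessors in
$A_{s\res(t-1)}$. The admissible choices are those for which this number lies
between $m-t+1$ and $|A_{s\res(t-1)}|-1$, that is, $1\leq d_t\leq d_{t-1}$. So
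the admissible sequences of length $i$ correspond bijectively to the sequences
of integers $d\geq d_1\geq\dots\geq d_i\geq1$. There are $\binom{d+i-1}i$ of
these.
\end{proof}

The term of \eqref{Eq:Expansion} indexed by $s$ has norm $2^{|s|}$. Hence
$\norm{p_A}\leq N(j,d)$ if $|A|=m+d$. As $N(j,d)$ is nondecreasing in $d$,
Lemmas~\ref{L:Criterion}, \ref{L:FinDet}, and \ref{L:Expansion} yield the upper
bound.

\begin{proposition}\label{P:Upper}
$\eta_X(m,m+d)\leq N(j,d)$, for all $d\geq1$.
\end{proposition}

For $k=1$ and for $k\geq m$, this construction gives back the two operators
of~\cite{AM}.

\section{The Testing Lemma}\label{S:Testing}

Throughout this section, $X$ is an infinite set and $n=m+d$, with $m,d\geq1$.
The following notion is the relative freeness studied by Avil\'es and
Pi\~na~\cite{AP}.

\begin{definition}
Let $A$ be a finite set. A family $\cB\subseteq[A]^{\leq m}$ is
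\emph{unavoidable in~$X$} if for every $F\colon[X]^{\leq m}\to[X]^{<\go}$ there
is a one-to-one map $h\colon A\to X$ such that
$F(h[B])\cap h[A]\subseteq h[B]$ for all $B\in\cB$.
\end{definition}

\begin{lemma}[Testing Lemma]\label{L:Testing}
Let $|A|\leq n$ and let $\cB\subseteq[A]^{\leq m}$ be unavoidable in~$X$. Let
$\gamma_B$, for $B\in\cB$, be real numbers such that
\begin{equation}\label{Eq:Test}
 \Bigl|\sum_{B\in\cB,\ B\subseteq C}\gamma_B\Bigr|\leq1,
 \quad\text{for all }C\in[A]^{\leq m}.
\end{equation}
Then $\eta_X(m,n)\geq\bigl|\sum_{B\in\cB}\gamma_B\bigr|$.
\end{lemma}

\begin{proof}
Let $T$ be an extension operator and let $\delta>0$. For each
$B\in[X]^{\leq m}$, the function $Te_B$ is continuous and takes the value $1$ at
$B$. So there is a finite set $F(B)$ such that $|Te_B(A')-1|<\delta$ for all
$A'\in\sigma_n(X)$ with $B\subseteq A'$ and $F(B)\cap A'\subseteq B$.

Choose $h$ for this $F$, and put $f=\sum_{B\in\cB}\gamma_Be_{h[B]}$. By
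\eqref{Eq:Test}, $f$ has norm at most~$1$ on $\sigma_m(X)$. Therefore
\[
 \norm T\geq|Tf(h[A])|\geq
 \Bigl|\sum_{B\in\cB}\gamma_B\Bigr|-\delta\sum_{B\in\cB}|\gamma_B|.
\]
Let $\delta$ tend to $0$.
\end{proof}

We apply the lemma to three families. In each case all members of the family
contain a fixed set $W$, and we regard $W$ as a subset of $X$.

\begin{proposition}\label{P:Free}
If $1\leq j\leq m$ and $(|X|,j,\go)\to j+d$, then $\eta_X(m,n)\geq N(j,d)$.
\end{proposition}

\begin{proof}
Let $A$ be the disjoint union of $W$ and $H$, with $|W|=m-j$ and $|H|=j+d$. Put
$\cB=\setm{W\cup D}{D\in[H]^{\leq j}}$. This family is unavoidable: apply
\eqref{Eq:LowerOrder} to the map $D\mapsto F(W\cup D)\setminus W$ on
$X\setminus W$.

Put $\gamma_{W\cup D}=(-2)^{|D|}$, and let $C\in[A]^{\leq m}$. The sum in
\eqref{Eq:Test} is zero unless $W\subseteq C$. In that case $|C\cap H|\leq j$,
so the sum is $(-1)^{|C\cap H|}$. By \eqref{Eq:Id1}, the sum of all the
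$\gamma_B$ is $(-1)^jN(j,d)$.
\end{proof}

For large $m$, we can do without free sets. The choice of points in the next
proof follows the Product Lemma of Gillibert and Wehrung~\cite{GW}.

\begin{proposition}\label{P:Chains}
If $1\leq k<\go$, $|X|\geq\aleph_k$, and $m\geq kd$, then
$\eta_X(m,n)\geq N(k,d)$.
\end{proposition}

\begin{proof}
Let $A$ consist of a set $W$ with $m-kd$ elements and of further distinct points
$c_{i,l}$, for $0\leq i\leq k$ and $1\leq l\leq d$. Thus $|A|=n$. For
$t=(t_0,\dots,t_k)$ in $\set{0,\dots,d}^{k+1}$, put $|t|=\sum_it_i$ and
\[
 B_t=W\cup\setm{c_{i,l}}{0\leq i\leq k,\ l\leq d-t_i}.
\]
Then $|B_t|=n-|t|$. Let $\cB=\setm{B_t}{|t|\geq d}$.

To see that $\cB$ is unavoidable, let $F$ be given. Take disjoint subsets
$X_0,\dots,X_k$ of $X\setminus W$ with $|X_i|=\aleph_i$. We choose
$c_{i,l}\in X_i$ in decreasing order of $i$ and, for fixed~$i$, in increasing
order of $l$. When $c_{i,l}$ is to be chosen, let $Y$ be the union of $W$, of
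$X_0,\dots,X_{i-1}$, and of the set of points chosen so far. As $|Y|<\aleph_i$,
we can take $c_{i,l}$ outside $Y$ and outside all $F(B)$ with
$B\in[Y]^{\leq m}$. If $B_t\in\cB$ does not contain $c_{i,l}$, then $B_t$ is
contained in that set $Y$, so $c_{i,l}\notin F(B_t)$, as required.

Put $g_q=2(-1)^q$ for $0\leq q<d$, and $g_d=(-1)^d$. Then
$\sum_{q=v}^dg_q=(-1)^v$ for $0\leq v\leq d$. Put
$\gamma_{B_t}=\prod_ig_{t_i}$. Let $C\in[A]^{\leq m}$ contain $W$. There is a
vector $v$ such that $B_t\subseteq C$ if and only if $t\geq v$ coordinatewise,
and every such $t$ satisfies $|t|\geq d$. So the sum in \eqref{Eq:Test} equals
$(-1)^{|v|}$. If $C$ does not contain $W$, that sum is zero.

The sum of $\prod_ig_{t_i}$ over all $t$ is $1$. If $|t|=q<d$, then
$\prod_ig_{t_i}=2^{k+1}(-1)^q$, and there are $\binom{q+k}k$ such vectors $t$.
By \eqref{Eq:Id2}, $\sum_{B\in\cB}\gamma_B=(-1)^dN(k,d)$.
\end{proof}

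The third family is available with no restriction on $m$ and $d$. We need the
following form of the classical polarized pigeonhole argument. The point is that
the color does not depend on the size of the box.

\begin{lemma}\label{L:Box}
Let $|X_i|=\aleph_i$ for $1\leq i\leq j$, and let
$\chi\colon X_1\times\dots\times X_j\to\go$. There is $c<\go$ such that for
every $M<\go$, the map $\chi$ is constantly $c$ on some box
$Y_1\times\dots\times Y_j$ with $Y_i\in[X_i]^M$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. For each $y\in X_j$, the
induction hypothesis gives a color $c(y)$ for the map $\chi(\cdot,y)$. Some
color $c$ occurs for $\aleph_j$ points $y$. Given $M$, pick for each of these
points a box of side $M$ on which $\chi(\cdot,y)$ is constantly $c$. There are
fewer than $\aleph_j$ finite boxes in $X_1\times\dots\times X_{j-1}$, so one of
them is picked for $M$ different points $y$.
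\end{proof}

\begin{proposition}\label{P:Transversal}
If $1\leq j\leq m$ and $|X|\geq\aleph_j$, then
$\eta_X(m,n)\geq(\lfloor d/j\rfloor+1)^j$.
\end{proposition}

\begin{proof}
Put $\ell=\lfloor d/j\rfloor+1$. Let $A$ be the disjoint union of a set $W$ with
$m-j$ elements and of $\ell$-element sets $H_1,\dots,H_j$. Then $|A|\leq n$. Let
$\cB$ consist of the sets $W\cup D$, where $D$ is a transversal of
$H_1,\dots,H_j$.

Given $F$, take disjoint sets $X_i\subseteq X\setminus W$ with $|X_i|=\aleph_i$,
and color each of their transversals $D$ by the number $|F(W\cup D)|+1$. Let $c$
be given by Lemma~\ref{L:Box}, and take a box of color $c$ and side
$M>c\,\ell^{j+1}$. Lemma~\ref{L:Sparse}(2), applied to $D\mapsto F(W\cup D)$ on
that box, provides the required images of $H_1,\dots,H_j$. So $\cB$ is
unavoidable.

The $\ell^j$ members of $\cB$ have exactly $m$ elements each. Hence
\eqref{Eq:Test} holds with all $\gamma_B$ equal to $1$.
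\end{proof}

\section{The Pruning Lemma}\label{S:Pruning}

We now show that a set mapping without large finite free sets allows us to
discard a fixed proportion of the longest terms of \eqref{Eq:Expansion}.

\begin{lemma}[Pruning Lemma]\label{L:Pruning}
Let $|X|=\aleph_k$, and suppose that $j=\min\set{k,m}$ is at least $4$. Assume
that $(\aleph_k,4,\go)\not\to t$, where $t<\go$. Then there are $\eps>0$ and
$d_0$, depending only on $j$, $m$, and $t$, such that
\[
 \eta_X(m,m+d)\leq(1-\eps)N(j,d),\quad\text{for all }d\geq d_0.
\]
\end{lemma}

\begin{proof}
Let $G$ be a set mapping of order $4$ on $X$ with no free set of size $t$. For
$D\in[X]^j$, put $G^*(D)=\bigcup\setm{G(E)}{E\in[D]^4}$. Say that $D$ is
\emph{heavy in} a finite set $A$ if $D\subseteq A$ and $|G^*(D)\cap A|>m$. For
fixed $D$, this is a finitely determined property of $A$. It is preserved when
$A$ is enlarged.

Put $M=mt^5+1$. By Lemma~\ref{L:Sparse}(1), every $Y\in[X]^M$ has a subset
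$E\in[Y]^4$ with $|G(E)\cap Y|>m$. Any $D\in[Y]^j$ containing $E$ is heavy in
$Y$. Let $h(A)$ be the number of sets heavy in $A$. If $|A|\geq M$, then every
$M$-element subset of $A$ contains such a set, while each $j$-element subset of
$A$ lies in $\binom{|A|-j}{M-j}$ subsets of size $M$. Therefore
\begin{equation}\label{Eq:Heavy}
 h(A)\geq\binom{|A|}{j}\Big/\binom Mj,\quad\text{if }|A|\geq M.
\end{equation}

With the notation of Section~\ref{S:Nested}, put
\[
 p'_A=p_A-\sum_su^sx^{I_s(A)},
\]
where $s$ ranges over the members of $\cS$ of length $j$ whose range is heavy in
$A$. This is a multilinear polynomial of degree at most $m$. If $|A|\leq m$,
then no set is heavy in $A$, so $p'_A=x^A$.

Fix a finite set $B$. The coefficient of $u^B$ in $u^sx^{I_s(A)}$ is $1$ if
$\ran s\subseteq B$ and $B\setminus\ran s\subseteq I_s(A)$, and $0$ otherwise.
Only finitely many $s$ satisfy $\ran s\subseteq B$. It follows from
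Lemma~\ref{L:FinDet} that $A\mapsto p'_A[B]$ is finitely determined.

It remains to estimate the norms. Let $|A|=m+e$ with $e\geq1$. The $j$-element
subsets of $A$ correspond bijectively to the members of $\cS$ of length $j$ with
range in $A$. By Lemma~\ref{L:Expansion}, the number of those that are not
admissible is
\[
 r(e)=\binom{m+e}j-\binom{e+j-1}j=O(e^{j-1}).
\]
So in passing from $p_A$ to $p'_A$, we cancel at least $h(A)-r(e)$ terms of
\eqref{Eq:Expansion} and introduce at most $r(e)$ new ones. Each of these terms
has norm $2^j$. Hence
\begin{equation}\label{Eq:Pruned}
 \norm{p'_A}\leq N(j,e)-2^jh(A)+2^{j+1}r(e).
\end{equation}
Put $\eps=\frac12\binom Mj^{-1}$. As $e$ tends to infinity, $N(j,e)$ is
asymptotic to $2^j\binom{m+e}j$. By \eqref{Eq:Heavy} and \eqref{Eq:Pruned},
there is $e_0$, depending only on $j,m,t$, such that
$\norm{p'_A}\leq(1-\eps)N(j,e)$ for $e\geq e_0$. For $e<e_0$, \eqref{Eq:Pruned}
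bounds $\norm{p'_A}$ by a constant depending only on $j,m,t$. Since $N(j,d)$
increases to infinity with $d$, all the $p'_A$ with $|A|\leq m+d$ have norm at
most $(1-\eps)N(j,d)$ once $d$ is large enough. Apply Lemma~\ref{L:Criterion}.
\end{proof}

\section{Proof of the main theorem}\label{S:Proof}

Let $|X|=\aleph_k$ with $k\geq1$, and let $j=\min\set{k,m}$. Note that
$|X|\geq\aleph_j$.

Statement~(1) is the conjunction of Propositions~\ref{P:Upper}
and~\ref{P:Transversal}.

For (2), only the lower bound is needed. If $d\leq2$, if $j\leq3$, or if GCH
holds, then $(|X|,j,\go)\to j+d$ by Theorem~\ref{T:Known}(1)--(3), and
Proposition~\ref{P:Free} applies. If $k$ is finite and $m\geq kd$, then $j=k$,
and Proposition~\ref{P:Chains} applies.

For (3), let $4\leq k<\go$ and $m\geq4$. Let $\eps$ and $d_0$ be given by
Lemma~\ref{L:Pruning} for $j$, $m$, and the integer $t=t_k$ of
Theorem~\ref{T:Known}(4). In a model of GCH, $\eta_X(m,m+d)=N(j,d)$ for all $d$,
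by~(2). In the extension of that model given by Theorem~\ref{T:Known}(4),
$\eta_X(m,m+d)\leq(1-\eps)N(j,d)$ for all $d\geq d_0$. \qed

\section{Consequences on free sets and alephs}\label{S:Conseq}

The case $j\leq3$ of the main theorem gives the following explicit values.

\begin{corollary}
For all $d\geq1$,
\begin{align*}
 \eta_{\go_2}(m,m+d)&=2d^2+4d+1,&&\text{if }m\geq2,\\
 \eta_{\go_3}(m,m+d)&=\tfrac13(4d^3+18d^2+20d+3),&&\text{if }m\geq3.
\end{align*}
\end{corollary}

Propositions~\ref{P:Upper} and~\ref{P:Transversal} give a characterization of
the alephs in the spirit of~\cite{Ku}.

\begin{corollary}
Let $X$ be infinite and let $k<\go$. Then $|X|\leq\aleph_k$ if and only if
$\eta_X(k+1,n)=O(n^k)$ as $n$ tends to infinity.
\end{corollary}

By Proposition~\ref{P:Upper}, $\eta_X(m,n)$ never exceeds $N(m,n-m)$. We can say
exactly when it reaches that value.

\begin{theorem}\label{T:Equiv}
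Let $X$ be infinite and let $1\leq m<n$. Then $\eta_X(m,n)=N(m,n-m)$ if and only
if $(|X|,m,\go)\to n$.
\end{theorem}

\begin{proof}
One direction follows from Propositions~\ref{P:Upper} and~\ref{P:Free}. For the
other, let $G$ be a set mapping of order $m$ on $X$ with no free set of size
$n$. We perturb the canonical operator of~\cite{AM}, which in our notation is
given by
\[
 q_A=\sum_{B\in[A]^{\leq m}}u^B.
\]
If $|A|\leq m$, then $q_A=x^A$. If $|A|>m$ and $C\in[A]^{\leq m}$, then
\[
 q_A(C)=\sum_{i=0}^{m-|C|}(-1)^i\binom{|A|-|C|}i
 =(-1)^{m-|C|}\binom{|A|-|C|-1}{m-|C|}.
\]
This is a nonzero integer of sign $(-1)^{m-|C|}$. So $\norm{q_A}$ is the
absolute value of $q_A$ at the point where all $x_a$ equal $-1$. By
\eqref{Eq:Id1}, $\norm{q_A}=N(m,|A|-m)$.

For $A\in\sigma_n(X)$, let $\mathcal D(A)$ be the family of all $D\in[A]^m$ with
$G(D)\cap A\not\subseteq D$. Put $\theta=\binom nm^{-1}$ and
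\[
 q'_A=q_A-\theta\sum_{D\in\mathcal D(A)}u^D.
\]
The family $\mathcal D(A)$ is empty if $|A|\leq m$, and each function
$A\mapsto q'_A[B]$ is finitely determined. In the subtracted polynomial, the
coefficient of $x^C$ has absolute value at most $1$, and it is zero or has the
sign $(-1)^{m-|C|}$. Hence
\[
 \norm{q'_A}=\norm{q_A}-\theta\,2^m|\mathcal D(A)|.
\]
If $|A|=n$, then $\mathcal D(A)$ is nonempty, so
$\norm{q'_A}\leq N(m,n-m)-\theta2^m$. If $|A|<n$, then $\norm{q_A}$ is an
integer smaller than $N(m,n-m)$. By Lemma~\ref{L:Criterion},
$\eta_X(m,n)<N(m,n-m)$.
\end{proof}

In particular, the hypothesis $|X|\geq\aleph_{n-1}$ in formula~(b) of the
Introduction can be weakened considerably.

\begin{corollary}
Formula~\textup{(b)} holds in each of the following cases:
\begin{enumerate}
\item $m\leq3$ and $|X|\geq\aleph_m$;
\item $n\geq m+2$ and $|X|\geq\aleph_{n-2}$;
\item $|X|\geq\aleph_k$, where $2\leq m\leq k<\go$ and
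$\log_2n\leq\bigl\lfloor\frac12(1-2^{-m})^{-(k+1)/m}\bigr\rfloor$.
\end{enumerate}
\end{corollary}

\begin{proof}
The right-hand side of (b) is $\norm{q_A}=N(m,n-m)$, for $|A|=n$. So it suffices
to check that $(|X|,m,\go)\to n$. In case~(1) this is Theorem~\ref{T:Known}(2).
In case~(2) it follows from Theorem~\ref{T:Known}(1), with $r=n-2$, and from
\eqref{Eq:LowerOrder}. In case~(3) it is the relation
$(\aleph_k,m,\go)\to2^{\lfloor\frac12(1-2^{-m})^{-(k+1)/m}\rfloor}$ proved
in~\cite{GW}.
\end{proof}

Thus, for fixed $m$, the norm has reached its final value at an aleph whose
index is $O(\log\log n)$. For $m\geq4$, part~(3) of the main theorem shows that
ZFC cannot provide a finite index that works for all $n$.

\section{Discussion}\label{S:Disc}

\subsection{The remaining values}
For each pair of integers $k,m\geq4$, there are finitely many $d$ for which the
main theorem does not say whether ZFC proves $\eta_{\go_k}(m,m+d)=N(j,d)$. When
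$k\geq m$, Theorem~\ref{T:Equiv} shows that these cases are exactly instances of
the problem of Hajnal and M\'at\'e on the size of finite free sets, as studied
in \cite{GW,KS,MS}. Every result on that problem therefore translates into a
statement about norms, and conversely.

\subsection{Open problems}
When $k<m$, Propositions~\ref{P:Free} and~\ref{P:Chains} reach the same bound
through two unrelated families. This suggests that no single free set relation
is equivalent to equality.

\begin{problem}
For $4\leq k<m$, find a statement about set mappings on $\go_k$ that is
equivalent to $\eta_{\go_k}(m,m+d)=N(k,d)$.
\end{problem}

For large $d$, the ratio $\eta_X(m,m+d)/d^j$ lies between $j^{-j}$ and
$2^j/j!+o(1)$. The saving obtained in the Pruning Lemma is very small compared
with this gap.

\begin{problem}
For $j\geq4$, how small can $\limsup_{d\to\infty}\eta_{\go_j}(j,j+d)/d^j$
consistently be?
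\end{problem}

All the numbers $N(j,d)$ are odd integers. We do not know any exact value of
$\eta_X(m,n)$ other than these.

\begin{problem}
Is $\eta_X(m,n)$ an odd integer in every model of ZFC? Is the infimum that
defines it always attained?
\end{problem}

\end{document}
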